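\documentclass{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[utf8]{inputenc}

\newcommand{\C}{{\mathbb{C}}}
\newcommand{\F}{{\mathbb{F}}}
\newcommand{\Q}{{\mathbb{Q}}}
\newcommand{\Z}{{\mathbb{Z}}}
\newcommand{\calO}{{\mathcal{O}}}
\newcommand{\gerp}{{\mathfrak{p}}}
\newcommand{\height}{\mathrm{h}}
\newcommand{\ph}{\varphi}
\newcommand{\eps}{\varepsilon}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{Uniform explicit Stewart's theorem: a short self-contained proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Bilu, Gun and Hong gave a uniform and explicit form of Stewart's theorem on big prime factors of Lucas sequences. We prove their result without quoting any estimate for logarithmic forms, class numbers or primes in progressions. One short argument covers rational and quadratic numbers, at finite and infinite places. In the quadratic case the threshold becomes singly, rather than doubly, exponential in the discriminant.
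\end{abstract}

{\footnotesize
\tableofcontents
}

\section{Introduction}

Throughout this note, $\gamma$ is a non-zero algebraic number, not a root of unity, which is either rational or quadratic of norm~$\pm1$. We put $K=\Q(\gamma)$ and write~$D$ for the discriminant of~$K$, so that $D=1$ when~$\gamma$ is rational. A prime~$\gerp$ of~$K$ is a \textit{primitive divisor} of $\gamma^n-1$ if~$\gamma$ is a $\gerp$-adic unit whose order modulo~$\gerp$ is exactly~$n$.

Settling problems of Erd\H os and Schinzel, Stewart~\cite{St13} showed that for large~$n$ the number $\gamma^n-1$ has a prime divisor lying above a rational prime $p\ge n\exp(\log n/(104\log\log n))$. Bilu, Gun and Hong \cite[Theorems~1.2 and~1.3]{BGH22} then found an explicit threshold for~$n$ that depends on~$K$ alone.

\begin{theorem}[Bilu, Gun, Hong]
\label{thbgh}
Let $n_0=\exp(10^6)$ and $c=0.0005$ if~$\gamma$ is rational, and let $n_0=\exp\exp(\max\{10^9,3|D|\})$ and $c=0.0002$ otherwise. If $n\ge n_0$, then $\nu_\gerp(\gamma^n-1)\ge1$ for some prime~$\gerp$ of~$K$ lying above a rational prime $p\ge n\exp(c\log n/\log\log n)$.
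\end{theorem}

Both proofs rest on Yu's long paper~\cite{Yu13} on $p$-adic logarithmic forms. The proof in~\cite{BGH22} also uses a bound for complex logarithmic forms, estimates for class numbers and regulators, and the explicit prime number theorem for progressions from~\cite{BMOR18}. We have two aims.

\begin{description}
\item[(simplicity)] We use none of these results. Our tools are the box principle, Newton's interpolation formula, Liouville's inequality and the linear independence of square roots.
\item[(unity)] Rational and quadratic~$\gamma$ are treated together, and so are the $p$-adic and the complex estimates.
\end{description}

Our result is the following. Here and below,
$$
G=\exp\left(0.0005\frac{\log n}{\log\log n}\right).
$$

\begin{theorem}
\label{thmain}
If $n\ge\exp(\max\{10^6,D^2\})$, then $\gamma^n-1$ has a primitive divisor lying above a rational prime $p>nG$.
\end{theorem}

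Since $e^{3|D|}\ge D^2$, this contains both cases of Theorem~\ref{thbgh}. We derive it from the next statement, in which $\height(\cdot)$ is the absolute logarithmic height.

\begin{theorem}
\label{thapprox}
Let $n\ge\exp(\max\{10^6,D^2\})$.
\begin{enumerate}
\item
\label{ipadic}
If~$\gerp$ is a primitive divisor of $\gamma^n-1$ lying above a prime $p\le nG$, then
$$
\nu_\gerp(\gamma^n-1)\log p\le nG^{-3/2}\height(\gamma).
$$
\item
\label{icomplex}
If~$K$ is imaginary and $\zeta\in\C$ is a primitive $n$th root of unity, then
$$
-\log|\gamma-\zeta|\le nG^{-3/2}\height(\gamma).
$$
\end{enumerate}
\end{theorem}

\begin{remark}
Item~\ref{ipadic} takes the place of the auxiliary Theorems~1.4 and~1.5 of~\cite{BGH22}. Those apply to all large primes, and the first of them to numbers of any degree; we neither use nor reprove them. Like~\cite{BGH22}, we do not reach Stewart's constant $1/104$.
\end{remark}

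The passage from Theorem~\ref{thapprox} to Theorem~\ref{thmain} is Stewart's. So is the idea of bringing in about $\log n/\log\log n$ auxiliary numbers of small height, of norm~$1$ in the quadratic case. A single auxiliary number had been used by Yamada~\cite{Ya06}, who built on~\cite{BL96}. That all split primes can supply such numbers was noticed in~\cite{BGH22}. Recently Jaswal~\cite{Ja26} obtained $p\ge n^{3/2-\eps}$ for almost all~$n$ by an interpolation determinant; that method averages over~$n$ and does not give Theorem~\ref{thbgh}.

Our proof of Theorem~\ref{thapprox} is an instance of Baker's method, and its devices are known ones: Fel'dman's binomial polynomials~\cite{Fe68}, Kummer descent, which goes back to Baker and Stark~\cite{BS71}, and the repeated extrapolation and the restriction to one residue class found in the work of Matveev~\cite{Ma00} and Yu~\cite{Yu13}. Our contribution is to show how little of this machinery the problem needs. With~$k$ auxiliary numbers, we shorten the range of the exponent of~$\gamma$ by a factor~$3^k$ and pay a factor~$2^k$ for adjoining square roots. After just five descents the auxiliary function has so few terms that a product of linear factors isolates one of them. No zero estimate is required, and~$\gamma$ need not be independent of the auxiliary numbers.

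\paragraph{Plan of the article}
Section~\ref{sprelim} fixes the parameters. Section~\ref{sinter} contains an interpolation lemma, and Section~\ref{smult} constructs the auxiliary numbers. Theorem~\ref{thapprox} is proved in Section~\ref{sapprox}. In Section~\ref{scyc} we estimate $\Phi_n(\gamma)$ at every place, and Theorem~\ref{thmain} follows in Section~\ref{smain}.

\section{Notation and preliminaries}
\label{sprelim}

Put $d=[K:\Q]$ and $h=\height(\gamma)$. We have $h\ge1/5$. Indeed, either~$\gamma$ is not an algebraic unit and $dh\ge\log2$, or it is a real quadratic unit and $2h\ge\log((1+\sqrt5)/2)$.

For a place~$v$ of~$K$, the absolute value $|\cdot|_v$ extends the standard real or $p$-adic one, $d_v$~is the local degree, and~$\C_v$ is~$\C$ or~$\C_p$. We regard~$\bar\Q$ as a subfield of~$\C_v$. The symbol $|\cdot|$ is the ordinary absolute value; note that $|a|_v\le|a|$ for $a\in\Z$.

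Liouville's inequality \cite[Chapter~3]{Wa00} says that $\log|\beta|_v\ge-[\Q(\beta):\Q]\height(\beta)$ for $\beta\in\bar\Q^\times$. Now let $\mathbf y=(y_r)$ be a finite family of algebraic numbers with $|y_r|_v=1$, whose ratios lie in an extension of~$K$ of degree~$\Delta$. Let $\height(\mathbf y)$ be its projective height, and let $a_r\in\Z$. Dividing by one of the~$y_r$, we see that
\begin{equation}
\label{eliou}
\sum a_ry_r=0\quad\text{or}\quad
\log\Bigl|\sum a_ry_r\Bigr|_v\ge-d\Delta\Bigl(\log\sum|a_r|+\height(\mathbf y)\Bigr).
\end{equation}

From now on, $L=\log n\ge\max\{10^6,D^2\}$. We fix an even integer~$k$ with
\begin{equation}
\label{ek}
\frac{L}{270\log L}\le k\le\frac{L}{250\log L}.
\end{equation}
Since $L\ge10^6$, such a~$k$ exists, and
\begin{equation}
\label{enum}
250\le k\le L/3000,\qquad (3/2)^k\ge G^3,\qquad G^{1/2}\ge30L.
\end{equation}
We write~$\Phi_n$ for the $n$th cyclotomic polynomial.

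\begin{lemma}
\label{lprim}
Let~$\gerp$ be a primitive divisor of $\gamma^n-1$, let~$v$ be its place, and let~$p$ be the prime below it. Put $N=2(p-1)$ if the residue field is~$\F_p$, and $N=2(p+1)$ otherwise.
\begin{enumerate}
\item
We have $x^N\equiv1\bmod\gerp$ for every $\gerp$-adic unit $x\in K$, assumed to be of norm~$\pm1$ if $d=2$. Moreover $n\mid N$, $p\ge n/3$, and~$p$ is unramified in~$K$.
\item
There is a primitive $n$th root of unity $\zeta\in\C_v$ with
$$
|\gamma-\zeta|_v=|\Phi_n(\gamma)|_v=|\gamma^n-1|_v=p^{-\nu_\gerp(\gamma^n-1)}.
$$
\end{enumerate}
\end{lemma}

\begin{proof}
The congruence is clear if the residue field is~$\F_p$. Otherwise $x^{p+1}$ is congruent to the norm of~$x$, which is~$\pm1$. Taking $x=\gamma$ gives $n\mid N$, so $p\ge n/3>|D|$ and $p\nmid n$. Hence the $n$th roots of unity have distinct residues. Exactly one of them is congruent to~$\gamma$, and it is primitive.
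\end{proof}

\section{Interpolation}
\label{sinter}

The only analytic fact we need has the same proof over~$\C$ and over~$\C_p$.

\begin{lemma}
\label{linter}
Let $F(z)=\sum a_jz^j\in\C_v[[z]]$ satisfy $|a_j|_v\le V\eps^j$ for all~$j$. Let $Z\ge1$ satisfy $8Z\eps\le1$, and also $2Z<p$ if $\C_v=\C_p$. Let $S,b$ be positive integers, and suppose that
$$
\bigl|F^{(j)}(z)/j!\bigr|_v\le V\eps^{Sb}\qquad(0\le j<b)
$$
at~$S$ distinct integers $z\in[-Z,Z]$. Then $|F(s)|_v\le3V(4Z\eps)^{Sb}$ for every integer $s\in[-Z,Z]$.
\end{lemma}

\begin{proof}
Put $M=Sb$. List the~$S$ points in increasing order, each~$b$ times, as $z_0,\ldots,z_{M-1}$. Newton's formula with divided differences reads
$$
F(s)=\sum_{i<M}F[z_0,\ldots,z_i]\prod_{l<i}(s-z_l)+F[z_0,\ldots,z_{M-1},s]\prod_{l<M}(s-z_l).
$$
A divided difference at equal nodes is one of the given Taylor coefficients, and distinct nodes satisfy $|z_i-z_l|_v\ge1$. The usual recursion therefore gives $|F[z_0,\ldots,z_i]|_v\le2^iV\eps^M$. As $|s-z_l|_v\le2Z$, the sum over~$i$ has absolute value at most $V(4Z\eps)^M$.

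The divided difference of order~$M$ of~$z^j$ is a sum of $\binom jM\le2^j$ monomials of degree $j-M$ in the nodes. So the last term has absolute value at most
$$
(2Z)^M\sum_{j\ge M}V\eps^j2^jZ^{j-M}\le2V(4Z\eps)^M.
$$
Adding the two bounds proves the lemma.
\end{proof}

\section{Multiplicatively independent elements}
\label{smult}

We find enough split primes by Chebyshev's classical comparison of a product of polynomial values with a factorial, and then apply Thue's lemma.

\begin{proposition}
\label{ptheta}
There exist $\theta_1,\ldots,\theta_k\in K^\times$, of norm~$1$ if $d=2$, which are units at all primes above $p>L^3$ and satisfy
$$
d\,\height(\theta_i)\le3.5\log L,\qquad
\bigl[K\bigl(\sqrt{\theta_1},\ldots,\sqrt{\theta_k}\bigr):K\bigr]=2^k.
$$
\end{proposition}

\begin{proof}
Let $J=\lfloor L\rfloor$ and $\Pi=\prod_{a=1}^J|4Da^2-1|$. Then $\Pi\ge3^JJ!^2$, and each factor is at most $5|D|L^2\le L^3$. A prime $\ell\mid\Pi$ is odd, and~$D$ is a non-zero square modulo~$\ell$. The power~$\ell^j$ divides at most $2\lfloor J/\ell^j\rfloor+2$ of the factors, and none if $\ell^j>L^3$. Hence
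$$
\ell^{\nu_\ell(\Pi)}\le\ell^{2\nu_\ell(J!)}L^6.
$$
If~$\Pi$ has~$w$ distinct prime divisors, it follows that $3^J\le L^{6w}$. Thus $w\ge L/(6\log L)\ge k+|D|$, and we can choose~$k$ of these primes, $\ell_1,\ldots,\ell_k$, with $|D|<\ell_i\le5|D|L^2$.

If $K=\Q$, take $\theta_i=\ell_i$. Otherwise let $u^2\equiv D\bmod\ell_i$. By the box principle there are integers $x,y$, not both zero, with $|x|,|y|<\sqrt{\ell_i}$ and $x\equiv uy\bmod\ell_i$. Then $x^2-Dy^2=\ell_im_i$ with $1\le|m_i|\le|D|$. Take
$$
\theta_i=\frac{x+y\sqrt D}{x-y\sqrt D}=\frac{(x+y\sqrt D)^2}{\ell_im_i}.
$$
This number has norm~$1$ and is a unit at the primes not dividing $\ell_im_i$. Since $|x\pm y\sqrt D|\le2\sqrt{|D|\ell_i}$, we have $2\height(\theta_i)\le\log(20D^2L^2)\le3.5\log L$.

In both cases~$\ell_i$ is unramified, so~$\theta_i$ has odd valuation at a prime above~$\ell_i$, where the other~$\theta_j$ are units. Thus $\theta_1,\ldots,\theta_k$ are independent modulo squares, and the degree is~$2^k$ by Kummer theory \cite[Section~VI.8]{La02}.
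\end{proof}

\section{Proof of Theorem~\ref{thapprox}}
\label{sapprox}

For item~\ref{ipadic}, take $v,N,\zeta$ from Lemma~\ref{lprim}. For item~\ref{icomplex}, let~$v$ be the infinite place and put $N=n$. In both cases $|\gamma|_v=1$, the number $N\le3nG$ is a multiple of~$n$, and we have to show that $-\log|\gamma-\zeta|_v\le nG^{-3/2}h$. Set
$$
R=\lceil3^{-k}N\rceil,\qquad b=\lceil Rh\rceil,\qquad Z=2^{k+4},\qquad\eps=L/n.
$$
By~\eqref{enum} we have $\sqrt n\le R\le n$, hence $b\le4\cdot3^{-k}Nh$ and
$$
2^{k+1}bL\le24L(2/3)^knGh\le nG^{-3/2}h.
$$
It is therefore enough to derive a contradiction from the assumption
\begin{equation}
\label{eassume}
|\gamma-\zeta|_v\le n^{-2^{k+1}b}.
\end{equation}

\paragraph{Numbers close to an exponential}
Let $\theta_1,\ldots,\theta_k$ be as in Proposition~\ref{ptheta}. Each is close to an $N$th root of unity. In the $p$-adic case, Lemma~\ref{lprim} shows that it is such a root times an element of $1+p\calO_v=\exp(p\calO_v)$, where~$\calO_v$ is the ring of integers of the completion of~$K$. In the complex case it lies on the unit circle, within the angle $\pi/n$ of such a root. So we can write
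$$
\theta_i=\eta_i^{32},\qquad\eta_i=\xi_ie^{\lambda_i},\qquad\xi_i^{32N}=1,
$$
where $|\lambda_i|_v\le1/p$ in the first case, while in the second~$\lambda_i$ is purely imaginary and $|\lambda_i|\le\pi/(32n)$.

For $r\in\{0,\ldots,32b-1\}^k$ put $\lambda(r)=r_1\lambda_1+\cdots+r_k\lambda_k$. Then
\begin{equation}
\label{elambda}
|e^{\lambda(r)}|_v=1,\qquad\bigl|\lambda(r)^j/j!\bigr|_v\le e^b\eps^j\qquad(j\ge0).
\end{equation}
In the complex case this holds because $|\lambda(r)|\le b\eps$. In the $p$-adic case it holds because $|\lambda(r)|_v\le3/n$ and $|j!|_v\ge2^{-j}$.

Consider all pairs $(t,r)$ with~$r$ as above and $t\in\{0,\ldots,R-1\}$. The product $\zeta^t\xi_1^{r_1}\cdots\xi_k^{r_k}$ takes at most $32N$ values. So one value~$\xi$ is taken by at least
\begin{equation}
\label{ecount}
\frac{R(32b)^k}{32N}\ge\frac1{32}\left(\frac{32b}3\right)^k\ge2(10b)^k
\end{equation}
pairs. Since~$\zeta$ has order $n\ge R$, these pairs have distinct~$r$. Let~$\Omega$ be the set of these~$r$. For $r\in\Omega$, with its corresponding~$t$, define the algebraic number
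$$
x_r=\gamma^t\eta_1^{r_1}\cdots\eta_k^{r_k}=\xi\,(\gamma/\zeta)^te^{\lambda(r)}.
$$
Then $|x_r|_v=1$. For integers~$s$ with $|s|\le Z$, assumption~\eqref{eassume} gives
\begin{equation}
\label{eclose}
\bigl|e^{\lambda(r)s}-\xi^{-s}x_r^s\bigr|_v=\bigl|1-(\gamma/\zeta)^{ts}\bigr|_v\le RZ|\gamma-\zeta|_v\le\eps^{2^kb}.
\end{equation}
The projective height of the family $(x_r^s)_{r\in\Omega}$ is at most $|s|H$, where
\begin{equation}
\label{eheight}
H=Rh+b\sum_{i=1}^k\height(\theta_i),\qquad dH\le2b+3.5kb\log L.
\end{equation}

\paragraph{The auxiliary function}
For $\tau\in\Z_{\ge0}^k$ write $|\tau|=\tau_1+\cdots+\tau_k$ and $\binom r\tau=\prod_i\binom{r_i}{\tau_i}$. Note that $\sum_{r\in\Omega}\binom r\tau\le C$, where $C=2^{32kb}$. Put
$$
T_0=kb+5(k/2+1)b.
$$
The number of~$\tau$ with $|\tau|\le T_0$ is
$$
E=\binom{T_0+k}k\le\left(\frac{e(T_0+k)}k\right)^k\le(3.6eb)^k\le(10b)^k,
$$
so $\#\Omega\ge2E$ by~\eqref{ecount}. On the vectors $(c_r)\in\{0,\ldots,C\}^\Omega$, the~$E$ linear forms $\sum_rc_r\binom r\tau$ take at most $(C^2+1)^E<(C+1)^{2E}$ systems of values. Subtracting two vectors with the same values, we get integers~$c_r$, not all zero, such that
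\begin{equation}
\label{esiegel}
\sum_{r\in\Omega}c_r\binom r\tau=0\quad(|\tau|\le T_0),\qquad
\sum_{r\in\Omega}|c_r|\binom r\tau\le W\quad(\text{all }\tau),
\end{equation}
where $W=C^2\le e^{45kb}$.

We say that a set $\Sigma\subset\Omega$ \textit{vanishes to degree~$T$ at} $s\in\Z$ if
$$
\sum_{r\in\Sigma}c_rg(r)x_r^s=0
$$
for every polynomial $g\in\C_v[X_1,\ldots,X_k]$ of total degree at most~$T$. It suffices to check this for $g=\binom X\tau$ with $|\tau|\le T$. By~\eqref{esiegel}, the non-empty set $\Sigma_0=\{r\in\Omega:c_r\ne0\}$ vanishes to degree~$T_0$ at~$0$.

\begin{lemma}[extrapolation]
\label{lextra}
Suppose that~$\Sigma$ vanishes to degree~$T$ at~$S$ distinct integers in $[-Z,Z]$, where $1\le S\le2^k$. Let $s\in[-Z,Z]$ be an integer such that the ratios $x_r^s/x_{r'}^s$ with $r,r'\in\Sigma$ lie in an extension of~$K$ of degree~$\Delta$. If $\Delta\le S$ and $\Delta|s|\le64S$, then~$\Sigma$ vanishes to degree $T-b$ at~$s$.
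\end{lemma}

\begin{proof}
Fix~$\tau$ with $|\tau|\le T-b$, and put
$$
\beta=\sum_{r\in\Sigma}c_r\binom r\tau x_r^s,\qquad
F(z)=\sum_{r\in\Sigma}c_r\binom r\tau e^{\lambda(r)z}.
$$
By~\eqref{elambda} and~\eqref{esiegel}, the $j$th coefficient of~$F$ has absolute value at most $V\eps^j$, where $V=We^b$. Let~$z$ be one of the~$S$ given integers, and let $j<b$. The polynomial $\binom X\tau\lambda(X)^j$ has degree at most~$T$, so the hypothesis gives
$$
\frac{F^{(j)}(z)}{j!}=\sum_{r\in\Sigma}c_r\binom r\tau\frac{\lambda(r)^j}{j!}\bigl(e^{\lambda(r)z}-\xi^{-z}x_r^z\bigr).
$$
By~\eqref{eclose} this has absolute value at most $V\eps^{Sb}$. From $k\le L/3000$ we get $16eZ\eps\le n^{-0.98}$ and $2Z<n/3$, so Lemma~\ref{linter} applies. Together with~\eqref{eclose} it yields
$$
|\beta|_v\le|F(s)|_v+W\eps^{Sb}\le4We^b(4Z\eps)^{Sb}\le Wn^{-0.98Sb}.
$$
If $\beta\ne0$, then~\eqref{eliou} gives $\log|\beta|_v\ge-S(2\log W+64dH)$. Comparing the two bounds and using~\eqref{eheight}, we find
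$$
0.98L\le\frac{3\log W+64dH}b\le135k+128+224k\log L\le234k\log L.
$$
This contradicts~\eqref{ek}. Hence $\beta=0$.
\end{proof}

\begin{lemma}[descent]
\label{ldescent}
Let $q\in\{1,2,4,8,16\}$ and $\sigma=32/q$. Suppose that~$\Sigma$ lies in one class of~$\Z^k$ modulo~$q$ and vanishes to degree~$T$ at some integer in $[-Z,Z]$. Then the intersection of~$\Sigma$ with any class modulo~$2q$ vanishes to degree $T-(k/2+1)b$ at~$\sigma/2$.
\end{lemma}

\begin{proof}
If $\sigma\mid s$, the ratios $x_r^s/x_{r'}^s$ with $r,r'\in\Sigma$ lie in~$K$, because $32\mid s(r_i-r_i')$. Suppose that~$\Sigma$ vanishes to some degree at $S\le2^{k-2}$ integers in $[-Z,Z]$. Then Lemma~\ref{lextra}, with $\Delta=1$, applies to the $4S+1$ points $s=\sigma u$ with $|u|\le2S$. So we can quadruple the number of points at the cost of lowering the degree by~$b$. Starting from $S=1$ and doing this $k/2$ times, we find that~$\Sigma$ vanishes to degree $T-kb/2$ at~$2^k$ integers in $[-Z,Z]$.

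Now take $s=\sigma/2$, put $\sqrt{\theta_i}=\eta_i^{16}$, and fix $r'\in\Sigma$. For $r\in\Sigma$ we have
$$
x_r^s/x_{r'}^s\in K^\times\cdot\prod_{i=1}^k\bigl(\sqrt{\theta_i}\bigr)^{(r_i-r_i')/q}.
$$
Lemma~\ref{lextra}, with $\Delta=S=2^k$, shows that
$$
\sum_{r\in\Sigma}c_r\binom r\tau\,x_r^s/x_{r'}^s=0\qquad\bigl(|\tau|\le T-(k/2+1)b\bigr).
$$
By Proposition~\ref{ptheta}, the~$2^k$ products of distinct $\sqrt{\theta_i}$ are linearly independent over~$K$. The product that occurs in the term indexed by~$r$ corresponds to the class of $(r-r')/q$ modulo~$2$, that is, to the class of~$r$ modulo~$2q$. So the terms in each class modulo~$2q$ sum to zero.
\end{proof}

\paragraph{The contradiction}
Fix $r^*\in\Sigma_0$. Starting from~$\Sigma_0$, apply Lemma~\ref{ldescent} with $q=1,2,4,8,16$ in turn, always keeping the class of~$r^*$. The resulting set $\Sigma=\{r\in\Sigma_0:r\equiv r^*\bmod32\}$ vanishes at~$1$ to degree $T_0-5(k/2+1)b=kb$.

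Each coordinate takes at most~$b$ values on~$\Sigma$. Hence some product~$g$ of at most $k(b-1)$ linear factors is zero on $\Sigma\smallsetminus\{r^*\}$ but not at~$r^*$. This gives $c_{r^*}g(r^*)x_{r^*}=0$, which is false. So~\eqref{eassume} cannot hold, and Theorem~\ref{thapprox} is proved.

\section{Cyclotomic polynomials and primitive divisors}
\label{scyc}

For a place~$v$ of~$K$, put
$$
\delta_v=\ph(n)\log\max\{1,|\gamma|_v\}-\log|\Phi_n(\gamma)|_v.
$$
Since~$\Phi_n$ is reciprocal, $\delta_v$ does not change when~$\gamma$ is replaced by~$\gamma^{-1}$. The first item below is classical (compare \cite[Lemma~4]{Sc74}); we prove it for completeness.

\begin{proposition}
\label{pcyc}
\begin{enumerate}
\item
Let~$v$ be the place of a prime~$\gerp$ above~$p$. If~$\gerp$ is a primitive divisor of $\gamma^n-1$, then $\delta_v=\nu_\gerp(\gamma^n-1)\log p$. Otherwise $\delta_v\le\nu_p(n)\log p$.
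\item
If~$v$ is infinite, then $\delta_v\le(10\sqrt nL+nG^{-3/2})h$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let~$v$ be finite. The primitive case is in Lemma~\ref{lprim}. In the other case $\delta_v=0$ unless~$\gamma$ is a $\gerp$-adic unit and $\nu_\gerp(\Phi_n(\gamma))\ge1$, so assume this. The order~$m$ of~$\gamma$ modulo~$\gerp$ is then a proper divisor of~$n$. Let~$q$ be any prime factor of $n/m$, and put $y=\gamma^{n/q}\equiv1\bmod\gerp$. Since $\Phi_n(X)$ divides $(X^n-1)/(X^{n/q}-1)$, we have
$$
1\le\nu_\gerp(\Phi_n(\gamma))\le\nu_\gerp(Y),\qquad Y=\frac{y^q-1}{y-1}=\sum_{j=1}^q\binom qj(y-1)^{j-1}.
$$
As $Y\equiv q\bmod\gerp$, we get $q=p$. Thus $n/m$ is a power of~$p$, and it suffices to show that $\nu_\gerp(Y)=\nu_\gerp(p)$. Since $\nu_\gerp(p)\le2$, this holds as soon as $(p-1)\nu_\gerp(y-1)\ge3$, which is clear for $p\ge5$. If $p\le3$, then $m\le8$, so $p^3\mid n/m$ and~$y$ is the $p^2$th power of a number congruent to~$1$. Raising such a number~$x$ to the $p$th power increases $\nu_\gerp(x-1)$, so $\nu_\gerp(y-1)\ge3$.

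For infinite~$v$ we use the following identity, whose sum has at most $2\sqrt n$ terms:
$$
\log|\Phi_n(\gamma)|_v=\sum_{m\mid n}\mu(n/m)\log|\gamma^m-1|_v.
$$
If~$v$ is real, we may assume that $|\gamma|_v<1$. Then $1-|\gamma|_v\le|\gamma^m-1|_v\le2$. Liouville's inequality for $1\pm\gamma$ gives $\log(1-|\gamma|_v)\ge-2(h+\log2)\ge-9h$. Hence $\delta_v\le18\sqrt nh$.

If~$v$ is complex, then $|\gamma|=1$. Let~$\zeta$ be an $n$th root of unity nearest to~$\gamma$, and let $m\mid n$. If $\zeta^m=1$, then $|\gamma^m-1|/|\gamma-\zeta|$ lies in $[1,n]$. If $\zeta^m\ne1$, then~$\gamma$ is at an angle at least $\pi/n$ from every $m$th root of unity, so $|\gamma^m-1|$ lies in $[2/n,2]$. The sum of $\mu(n/m)$ over the $m\mid n$ with $\zeta^m=1$ equals~$1$ if~$\zeta$ is primitive and~$0$ otherwise. So $\delta_v\le2\sqrt nL-\log|\gamma-\zeta|$ in the former case and $\delta_v\le2\sqrt nL$ in the latter. We conclude by item~\ref{icomplex} of Theorem~\ref{thapprox} and $h\ge1/5$.
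\end{proof}

\section{Proof of Theorem~\ref{thmain}}
\label{smain}

The product formula for $\Phi_n(\gamma)$ and the definition of the height give
$$
\ph(n)h=\frac1d\sum_vd_v\delta_v\le\sum_{p\le\infty}\max_{v\mid p}\delta_v.
$$
Suppose that every primitive divisor of $\gamma^n-1$ lies above a prime $p\le nG$. By Lemma~\ref{lprim}, each such~$p$ equals $N/2\pm1$ for a positive multiple $N\le3nG$ of~$n$. So there are at most~$6G$ such primes. By Proposition~\ref{pcyc} and Theorem~\ref{thapprox}, each place given by a primitive divisor has $\delta_v\le nG^{-3/2}h$. The other finite places contribute at most $L\le5Lh$ in total. Adding the infinite places and using $G^{1/2}\ge30L$, we obtain
$$
\ph(n)\le(6G+1)nG^{-3/2}+5L+10\sqrt nL\le\frac{7n}{30L}+15\sqrt nL<\frac n{2L}.
$$
On the other hand, if~$n$ has~$w$ distinct prime factors, then $w+1\le2L$ and
$$
\ph(n)\ge n\prod_{i=1}^w\frac i{i+1}=\frac n{w+1}\ge\frac n{2L}.
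$$
This contradiction proves Theorem~\ref{thmain}.

{\footnotesize
\begin{thebibliography}{99}

\bibitem{BS71}
A.~Baker and H.~M.~Stark, \emph{On a fundamental inequality in number theory}, Ann. of Math. (2) \textbf{94} (1971), 190--199.

\bibitem{BMOR18}
M.~A.~Bennett, G.~Martin, K.~O'Bryant and A.~Rechnitzer, \emph{Explicit bounds for primes in arithmetic progressions}, Illinois J. Math. \textbf{62} (2018), 427--532.

\bibitem{BGH22}
Yu.~Bilu, S.~Gun and H.~Hong, \emph{Uniform explicit Stewart theorem on prime factors of linear recurrences}, Acta Arith. \textbf{206} (2022); arXiv:2108.09857.

\bibitem{BL96}
Y.~Bugeaud and M.~Laurent, \emph{Minoration effective de la distance $p$-adique entre puissances de nombres alg\'ebriques}, J. Number Theory \textbf{61} (1996), 311--342.

\bibitem{Fe68}
N.~I.~Fel'dman, \emph{Improved estimate for a linear form of the logarithms of algebraic numbers}, Mat. Sb. \textbf{77} (1968), 423--436.

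\bibitem{Ja26}
M.~Jaswal, \emph{The largest prime factor of $a^n-b^n$ exceeds $n^{3/2-\varepsilon}$ for almost all~$n$}, arXiv:2612.21348 (2026).

\bibitem{La02}
S.~Lang, \emph{Algebra}, third ed., Graduate Texts in Mathematics 211, Springer, 2002.

\bibitem{Ma00}
E.~M.~Matveev, \emph{An explicit lower bound for a homogeneous rational linear form in the logarithms of algebraic numbers.~II}, Izv. Math. \textbf{64} (2000), 1217--1269.

\bibitem{Sc74}
A.~Schinzel, \emph{Primitive divisors of the expression $A^n-B^n$ in algebraic number fields}, J. Reine Angew. Math. \textbf{268/269} (1974), 27--33.

\bibitem{St13}
C.~L.~Stewart, \emph{On divisors of Lucas and Lehmer numbers}, Acta Math. \textbf{211} (2013), 291--314.

\bibitem{Wa00}
M.~Waldschmidt, \emph{Diophantine approximation on linear algebraic groups}, Grundlehren der mathematischen Wissenschaften 326, Springer, 2000.

\bibitem{Ya06}
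T.~Yamada, \emph{A note on the paper by Bugeaud and Laurent ``Minoration effective de la distance $p$-adique entre puissances de nombres alg\'ebriques''}, arXiv:math/0607072 (2006).

\bibitem{Yu13}
K.~Yu, \emph{$p$-adic logarithmic forms and a problem of Erd\H os}, Acta Math. \textbf{211} (2013), 315--382.

\end{thebibliography}
}

\end{document}
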